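# Missing items and white-box adversaries: a short proof and a tight bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Missing Item Finding, an algorithm reads $r<n$ items from $[n]$ and must output an item it has not read. Stoeckl proved that $\Omega(r/\log^4 n)$ bits of memory are needed to achieve error $n^{-\Theta(\log n)}$ against an adversary who sees the memory. We give a half-page proof of a stronger statement, using only two union bounds. It also yields his deterministic lower bound. We then show that the space complexity is $\Theta(\sqrt r+r/\log(2n/r))$, both for deterministic algorithms and for white-box error up to a small constant times $r/n$.

## 1. Introduction

### The model

Logarithms are base 2, and $1\le r<n$. In $\mathrm{MIF}(n,r)$, an algorithm reads $r$ items from $[n]$, possibly with repetitions, and then outputs $Y\in[n]$. It *errs* if $Y$ occurred in the stream.

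A *$z$-bit algorithm* has at most $2^z$ states, where $z\ge0$ is an integer. Its initial state, its transitions and its output may all be random, each using fresh independent coins. Our lower bounds also allow the transitions to depend on the time.

A *white-box adversary* [1] sees the current state before choosing each item, but cannot predict future coins. The *error* of an algorithm is the maximum, over all such adversaries, of the probability that its final output is wrong. This is the setting of [7, §8]. Like the adversary there, ours will remember earlier states. This is only a convenience: by backward induction, an optimal adversary needs just the current state and the items it has sent.

### Previous results

Stoeckl [7] studied MIF in several models. The main technical theorem of that paper, and the subject of this one, is the following.

> **White-box theorem** [7, §8]. Every algorithm for $\mathrm{MIF}(n,r)$ with error at most $(16n)^{-(2\log n+7)}$ uses $\Omega(r/\log^4n)$ bits.

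His proof builds a randomized adversary by recursive applications of Brouwer's fixed point theorem. It then tracks the $\ell_p$ norm of the output distribution for $p=1+1/\log n$, using a level-set decomposition and several applications of Hölder's inequality.

For deterministic algorithms, he proved separately [7, §7] the bounds

$$\Omega\Big(\sqrt r+\frac r{\log(2n/r)}\Big)\qquad\text{and}\qquad O\Big(\sqrt{r\log r}+\frac{r\log r}{\log n}\Big).$$

Chakrabarti and Stoeckl [4] list these as the state of the art, and I know of no later improvement. At $n=r^2$ they differ by a factor of $\log r$.

Stoeckl's thesis [8] also treats white-box MIF. I was not able to consult its full text. My recollection is that it obtains the deterministic lower bound for white-box algorithms that must answer correctly after *every* item, with total error $O(\min\{1,r^2/n\})$. I therefore claim no priority for the numerical bound in Theorem 1, and cannot compare the two proofs line by line.

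In related work, Magen and Naor [6] proved a white-box lower bound for the mirror game. Efremenko, Kol, Saxena and Zhang [5] proved a white-box derandomization result for total functions, whereas MIF has many valid answers per input.

### What is new

The main contribution is the proof of the following theorem, which is given in full in Section 2.

**Theorem 1.** *If a $z$-bit algorithm for $\mathrm{MIF}(n,r)$ has error less than $1/(4n)$, then*
$$z>\frac{r}{2\lceil\log(2n/r)\rceil}.$$

This implies the white-box theorem for all $n$ and $r$, because $(16n)^{-(2\log n+7)}<1/(4n)$ and the right-hand side is at least $r/(6\log n)$. The adversary is deterministic. The proof uses no fixed points, norms, posterior distributions, concentration inequalities or communication lower bounds.

Sections 3 and 4 are not needed for the white-box theorem. They determine the space complexity up to a constant factor.

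**Theorem 2.** *For all $1\le r<n$ and $0\le\delta\le r/(4000n)$, the number of bits needed to solve $\mathrm{MIF}(n,r)$ with error at most $\delta$ is*
$$\Theta\Big(\sqrt r+\frac r{\log(2n/r)}\Big).$$
*The upper bound is achieved by a deterministic algorithm.*

The range of $\delta$ is optimal up to the constant, since a uniformly random output has error $r/n$ and needs no memory. To my knowledge, the upper bound is new, as is this range of $\delta$ when only the final output must be correct. We do not revisit the other models in [7].

**Credit for ideas.** Repeatedly halving a set of possible future outputs is the plan of Stoeckl's deterministic proof. Assadi, Chen and Sun [2] use a similar plan for graph coloring. Our hitting-set step is the counting argument behind the AVOID lower bound of Chakrabarti, Ghosh and Stoeckl [3]. What we add is a definition of "possible output", with a rule for discarding outputs, that makes this plan work for randomized algorithms.

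## 2. The short proof

A *configuration* consists of the number of items read so far and the current state. Because coins are fresh, the future behavior of the algorithm depends on the past only through its configuration.

Call an item $x$ **forceable** from a configuration if some adversary strategy for the rest of the stream, started there, makes $Y=x$ with probability at least $1/(2n)$.

**Proof of Theorem 1.** A one-state algorithm errs with probability at least $r/n$ when sent its $r$ likeliest outputs, so $z\ge1$. Let $k=\lceil\log(2n/r)\rceil$, and suppose for a contradiction that $kz\le r/2$.

*The adversary.* It keeps a set $U$, initially $[n]$. While $|U|>r/2$, it plays the following round.

1. For each of the at most $2^z$ configurations $c$ that lie $z$ steps ahead, let $F_c$ be the set of items of $U$ that are forceable from $c$. Call $c$ *large* if $|F_c|>|U|/2$.

2. Send $z$ items that include a member of $F_c$ for every large $c$. Such items exist by a union bound, because $z$ independent uniform samples from $U$ miss any one such $F_c$ with probability less than $2^{-z}$.

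3. Look at the configuration $c$ that is reached.
   - If $c$ is large, some item just sent is forceable. **Attack:** spend the rest of the stream forcing that item.
   - Otherwise, **discard** the items of $U\setminus F_c$ and set $U\leftarrow F_c$.

If the loop ends without an attack, the adversary sends all of $U$ and pads the stream to length $r$.

Every round without an attack at least halves $U$, and $n/2^k\le r/2$. So there are at most $k$ rounds. They use at most $r/2$ items, which leaves room to send the final $U$.

*The error.* An item $x$ is discarded at most once, and at that moment it is not forceable. Hence, however the adversary continues,
$$\Pr[x\text{ is discarded and }Y=x]\le\frac1{2n}.$$
Summing over $x$, the output is a discarded item with probability at most $1/2$.

So with probability at least $1/2$, one of two disjoint events occurs:

- The adversary attacks. Given this event, the algorithm errs with probability at least $1/(2n)$.
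- There is no attack, and $Y$ lies in the final $U$. Then the algorithm certainly errs.

The error is therefore at least $1/(4n)$, a contradiction. ∎

**Remark.** The induction in [7] loses a factor $1/\mathrm{poly}(n)$ of probability in each of about $\log n$ rounds. Here every round makes progress with certainty, and the factor $1/(2n)$ is paid only once. A discarded item may later become forceable again, but the adversary can ignore this. Forceability is defined over all future strategies, so the bound $1/(2n)$ already accounts for that possibility.

The deterministic lower bound of [7] follows at once.

**Corollary 3.** *Every deterministic algorithm for $\mathrm{MIF}(n,r)$ uses $\Omega(\sqrt r+r/\log(2n/r))$ bits.*

*Proof.* Theorem 1 gives the second term. For the first, let $V$ be the set of possible outputs. Then $|V|\le2^z$. Also $|V|>r$, since otherwise the stream could contain all of $V$. Restricted to inputs from $V$, the algorithm solves $\mathrm{MIF}(|V|,r)$. Theorem 1 now gives $2z(z+1)>r$. ∎

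## 3. A matching deterministic algorithm

Stoeckl's algorithm repeatedly splits a set of unseen items into many cells and keeps *one* cell that the stream has not touched. We instead keep a *third* of the cells, so the universe lasts for more phases. To store these cells cheaply, we choose them to have few ancestors in total.

**Proposition 4.** *Let $m,q\ge1$ be integers with $m3^q\le n$. There is a deterministic algorithm with $11m+3q$ bits that finds a missing item in every stream of at most $mq$ items.*

*Proof.* Draw $m$ complete ternary trees of height $q$ from left to right, and identify their leaves with the items $1,\dots,m3^q$. A node is *clean* if no leaf of its subtree has been read. For a set $A$ of nodes, let $T(A)$ consist of the nodes of $A$ and all their ancestors.

The algorithm works in phases of $m$ items and maintains the following invariant.

> After $j$ phases, it holds a set $A$ of $m$ clean nodes of depth $j$, with $|T(A)|\le 2m+q$.

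Initially $A$ is the set of roots. During phase $j+1\le q$, the algorithm marks those of the $3m$ children of $A$ that cease to be clean. Each item marks at most one child, so at least $2m$ children are clean at the end of the phase. Let $L$ be the leftmost $m$ of them, and $R$ the next $m$.

All of $L$ lies to the left of all of $R$. Hence $T(L)$ and $T(R)$ share at most one node at each depth $0,\dots,j$, and none at depth $j+1$. Their union is contained in $T(A)\cup L\cup R$. Therefore
$$|T(L)|+|T(R)|\le\big(|T(A)|+2m\big)+q\le 2(2m+q).$$
The algorithm replaces $A$ by $L$ if $|T(L)|\le|T(R)|$, and by $R$ otherwise. This restores the invariant.

When queried, the algorithm outputs a leaf in the subtree of an unmarked child. After phase $q$ it outputs an element of $A$.

It remains to count bits. Encode $T(A)$ by $m$ bits saying which roots it contains, followed by 3 bits for each of its nodes, in breadth-first order, saying which children it contains. This takes at most $7m+3q$ bits. It determines $j$ and $A$, since $A$ is the deepest level of $T(A)$. The marks take $3m$ bits, and the position within the phase takes at most $m$ bits. ∎

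**Upper bound in Theorem 2.** If $n\ge3r$, take
$$q=\min\big\{\lceil\sqrt r\,\rceil,\ \lfloor\log_3(n/r)\rfloor\big\},\qquad m=\lceil r/q\rceil\le r.$$
Then $mq\ge r$ and $m3^q\le n$, and $11m+3q=O(\sqrt r+r/\log(2n/r))$.

If $n<3r$, record which of $1,\dots,r$ have appeared. Output one that has not, or $r+1$ if all have. This takes $r=O(r/\log(2n/r))$ bits. ∎

## 4. The optimal range of error

To handle error of order $r/n$, we repeat the proof of Theorem 1, but force sets of items in place of single items.

**Proposition 5.** *If a $z$-bit algorithm for $\mathrm{MIF}(n,r)$ has error less than $r/(1152n)$, then $z>r/(48k)$, where $k=\lceil\log(2n/r)\rceil$.*

*Proof.* As before, $z\ge1$. Suppose that $kz\le r/48$.

For a configuration $c$ and a set $A\subseteq[n]$, let $v_c(A)$ be the maximum of $\Pr[Y\in A]$ over all strategies started at $c$. Then $v_c(\emptyset)=0$ and $v_c(A\cup B)\le v_c(A)+v_c(B)$. For $0\le j<k$, put
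$$\eta_j=\frac{(3/2)^j}{8n},\qquad b_j=\frac{(2/3)^j\,r}{72},\qquad t_j=6\big(z+\lceil b_j\rceil\big).$$
These parameters satisfy
$$\eta_jb_j=\frac r{576n},\qquad \sum_j\eta_j\frac n{2^j}\le\frac12,\qquad \sum_jt_j\le12kz+\frac r4\le\frac r2. \tag{1}$$

The adversary starts with $U=[n]$ and plays rounds $j=0,1,\dots$ while $|U|>r/2$. Round $j$ is as follows.

*Step 1.* For each configuration $c$ that lies $t_j$ steps ahead, choose an inclusion-maximal set $D_c\subseteq U$ with $v_c(D_c)\le\eta_j|D_c|$. Let $F_c=U\setminus D_c$. Then
$$v_c(A)>\eta_j|A|\quad\text{for every nonempty }A\subseteq F_c, \tag{2}$$
since otherwise $A$ could be added to $D_c$. Call $c$ large if $|F_c|>|U|/2$.

*Step 2.* Send $t_j$ items whose set $H$ satisfies $|H\cap F_c|\ge b_j$ for every large $c$.

To find these items, build $H$ greedily from the empty set. Give a large $c$ the weight $2^{-|H\cap F_c|}$ while $|H\cap F_c|<b_j$, and weight $0$ afterwards. The total weight starts at no more than $2^z$.

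If $c$ has positive weight, then $|F_c\setminus H|>|U|/4$, because $b_j\le|U|/4$. So adding a uniform item of $U$ to $H$ at least halves that weight with probability at least $1/4$. Hence some item multiplies the total weight by at most $7/8$. Since $(7/8)^6<1/2$, after $t_j$ such choices the total is at most $2^{-b_j}$. Any positive weight exceeds $2^{-b_j}$, so all weights are now zero.

*Step 3.* Let $c$ be the configuration reached. If $c$ is large, attack by maximizing $\Pr[Y\in H\cap F_c]$. By (1) and (2), the algorithm then errs with probability at least $r/(576n)$. Otherwise, discard $D_c$ and set $U\leftarrow F_c$.

If the loop ends without an attack, send all of $U$ and pad the stream.

At the start of round $j$ we have $|U|\le n/2^j$. So there are at most $k$ rounds, and by (1) all the items fit in the stream. The output lies in the set discarded in round $j$ with probability at most $\eta_jn/2^j$. By (1), it is a discarded item with probability at most $1/2$. As in Theorem 1, the error is at least $\frac12\cdot\frac r{576n}$, a contradiction. ∎

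**Lower bound in Theorem 2.** Consider a $z$-bit algorithm with error at most $r/(4000n)$. Proposition 5 gives $z=\Omega(r/\log(2n/r))$. For the term $\sqrt r$ we shrink the universe, as in Corollary 3, but now allowing for random outputs.

Let $M=\max\{r,2^z\}$. We claim that, for some $N$ with $r<N\le3M$, there is a $z$-bit algorithm for $\mathrm{MIF}(N,r)$ with error less than $r/(1152N)$. If $n\le3M$, take $N=n$.

Otherwise, let $\omega_s$ be the output distribution of the final state $s$. Consider the polytope of all $w\in[0,1]^n$ with
$$\sum_xw_x=M\qquad\text{and}\qquad\sum_xw_x\,\omega_s(x)=\frac Mn\quad\text{for every }s.$$
It contains the constant vector $M/n$, so it has a vertex $w$. There are at most $2^z+1$ equations, so at most $2^z+1$ coordinates of $w$ lie strictly between 0 and 1. At most $M$ coordinates equal 1. Thus the support of $w$ is contained in some $V\subseteq[n]$ of size $N=3M$, and $\omega_s(V)\ge M/n$ for every $s$.

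Restrict the inputs to $V$, and condition each $\omega_s$ on $V$. Each output probability grows by a factor of at most $n/M$. The new error is therefore at most $r/(4000M)<r/(1152N)$, which proves the claim.

Finally, $\lceil\log(2N/r)\rceil\le\lceil\log(6\cdot2^z)\rceil=z+3$. Proposition 5 gives $48z(z+3)>r$, so $z=\Omega(\sqrt r)$. ∎
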